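\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\card}{\mathrm{card}\,}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{On the density of sets of integers which can be permuted to avoid
three-term progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a set of integers which can be enumerated without a monotone
three-term arithmetic progression has upper density at most $2/3$. The
constant is optimal, and this answers the upper density question of Davis,
Entringer, Graham and Simmons (1977). We also construct two disjoint such
sets of density $1/2$, which disproves a conjecture of LeSaulnier and Vijay
on the lower density.
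\end{abstract}

\noindent\textit{Keywords:} monotone arithmetic progressions, permutations,
density, Kronecker factor

\smallskip

\noindent\textit{MSC:} 11B25, 11B05, 37A44

\bigskip

\textbf{1. Introduction}\medskip

Given an enumeration $a_1,a_2,\ldots$ of a set $A$ of integers, write
$m\prec n$ when $m$ is listed before $n$. The set is called
\textit{permutable} if it has an enumeration in which
\[
x\prec y\prec z,\qquad x+z=2y
\]
never happens. Finite sets are permutable, but $\N=\{1,2,\ldots\}$ is not.
How large can a permutable set be? In 1977 Davis, Entringer, Graham and
Simmons [4] asked for the supremum $\alpha_{\N}$ of the upper densities, and
the supremum $\beta_{\N}$ of the lower densities, of permutable subsets of
$\N$. The constants $\alpha_{\Z}$ and $\beta_{\Z}$ are defined in the same
way, densities being computed on $[-n,n]$. They also asked whether $\N$ is
the union of two permutable sets, a question repeated by Erd\H{o}s and
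Graham [5]. Only progressions of length three give rise to such problems,
since Ho [9] has enumerated $\N$ without a monotone progression of length
four.

LeSaulnier and Vijay [11] proved $\alpha_{\N}\geq 1/2$ and
$\beta_{\N}\geq 1/4$, and conjectured equality in both. Adenwalla [1]
obtained $\beta_{\Z}\geq 3/10$. Recently Geneson [7] showed that
$\alpha_{\N}\geq 2/3$ and $\alpha_{\Z}\geq 2/3$, and Kasel [10] proved that
one particular set of upper density $2/3$, the union of alternate dyadic
blocks, is not permutable. To our knowledge no upper bound smaller than $1$
was known for any of the four constants; it is pointed out in [11] that even
$\beta_{\N}<1$ was missing.

We prove in Part 3 that
\[
\alpha_{\N}=\alpha_{\Z}=2/3 .
\]
Parts 4 and 5 concern lower densities. We construct two disjoint permutable
subsets of $\N$ of density $1/2$. Thus the two-set question has a positive
answer up to a set of density zero, and the conjecture $\beta_{\N}=1/4$ is
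false. The value $1/2$ is optimal among sets having a density in every
residue class. For general sets we do not determine $\beta_{\N}$ and
$\beta_{\Z}$; we show that both lie between $1/2$ and $0.565$.

The method comes from the work of Cuny and Derriennic [3] on bilateral
ergodic averages. Their idea is that a condition which is symmetric about a
centre, once it is known for a set of centres of positive density, can be
combined at two different centres to give information of a one-sided nature:
two reflections make a translation. They use it along an orbit (Lemma 2 of
[3]) and on the Kronecker factor (Theorem 5 of [3]). It applies here because
every element of a permutable set is a centre of symmetry of the
enumeration.\bigskip

\textbf{2. Preliminary approach}\medskip

The definition says that if $y-h$, $y$, $y+h$ belong to $A$, then $y-h$ and
$y+h$ are listed on the same side of $y$. This symmetry alone does not bound
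the density, since there are total orders of $\Z$ which satisfy it [2]. We
must also use that a given $x\in A$ precedes all but finitely many $y\in A$,
which forces $2y-x\prec y$ whenever $2y-x\in A$, as observed in [4].

We shall pass to a limit in which the normalized rank becomes a function
$\tau$ on a locally compact group. Composing reflections will show that
$\tau$ has many ties along lines. By symmetry, a progression with two
consecutive tied terms has its third term tied with them or absent. A fixed
element of $A$ behaves like a point at the origin which is tied with nothing.
These facts force the holes which give the constant $2/3$.

Our groups are abelian, locally compact and second countable. Haar measure is
denoted by $|\cdot|$, and sets and functions are taken Borel. ``Almost every
progression in $E$'' means almost every pair $(y,h)$ such that
$y-h,y,y+h\in E$. We shall often use that $|E\triangle(E+h)|\to 0$ as
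$h\to 0$, when $|E|<\infty$.\medskip

\textbf{Lemma 1.} \textit{Let $|E|>0$ and let $c:E\to\R$ satisfy
$c(y+h)\leq c(y)$ for almost every progression in $E$. Then $c$ is constant
on a set of positive measure.}\medskip

\textbf{Proof.} By continuity of translation, the pairs $(y,h)$ such that
$y-h$, $y$, $y+h$, $y+2h$ belong to $E$ form a set of positive measure. For
almost all of them the hypothesis applies to $(y,h)$ and to $(y+h,-h)$, so
$c(y)=c(y+h)$. We conclude by Fubini's theorem.$\diamond$\medskip

Until the end of Part 4 we fix a permutable set $A\subset\N$ with a suitable
enumeration, integers $N_k\to\infty$, and a free ultrafilter along which all
limits in $k$ are taken. Put
\[
A_k=A\cap[1,N_k],\qquad
\tau_k(n)=\frac{1}{N_k}\card\{m\in A_k:m\preceq n\}\quad(n\in A_k).
\]
We denote by $\Zh$ the group of profinite integers, by $\|x\|$ the distance
from $x$ to $\Z$, and $e(x)=e^{2i\pi x}$. The construction of the group in
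the next statement is a standard counterpart of Furstenberg's reduction of
double recurrence to the Kronecker factor [6]; see also Szegedy [12].\medskip

\textbf{Proposition 1.} \textit{There exist a compact group $G$, dual to a
countable vector space over $\Q$, a function $f(t,\theta,\rho)$ from
$W=\R\times G\times\Zh$ to $[0,1]$ vanishing for $t\notin[0,1]$, and a
function $\tau$ from $S=\{f>0\}$ to $[0,1]$, with the following properties.}

(a) \textit{For all intervals $I,J$ and all residue classes $c$ modulo $m$,}
\begin{multline*}
\lim_k\frac{1}{N_k}\card\{n\in A_k:n/N_k\in I,\ n\equiv c\ (\mathrm{mod}\ m),\
\tau_k(n)\in J\}\\
=\int_{I\times G\times(c+m\Zh)}f\,1_J(\tau).
\end{multline*}

(b) \textit{Every level set of $\tau$ is negligible.}

(c) \textit{For almost every progression in $S$, the sequence $\tau(y-h)$,
$\tau(y)$, $\tau(y+h)$ is not strictly monotone.}\medskip

\textbf{Proof.} \textit{The group.} Let $\Omega$ be the group of sequences
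$\gamma=(\gamma_k)$ in $\R/\Z$, and $\Omega_0$ the subgroup of those for
which $\lim_kN_k\|m\gamma_k\|<\infty$ for some integer $m\geq 1$. It is
divisible and contains the torsion, so $\Omega=\Omega_0\oplus V$ where $V$ is
a vector space over $\Q$. For uniformly bounded sequences of functions on the
integers put
\[
\langle g,g'\rangle=\lim_k\frac{1}{N_k}\sum_{n=1}^{N_k}g_k(n)
\overline{g'_k(n)}.
\]
For $\gamma\in V$ let $H_\gamma$ be the space of the sequences
$\psi(n/N_k,n)e(\gamma_kn)$, with $\psi$ continuous on $[0,1]\times\Zh$. If
$\gamma\neq 0$ then $N_k\|\gamma_k+a/m\|\to\infty$ for every rational $a/m$.
Summing geometric series, we see that the elements of $H_\gamma$ then have
mean zero. Hence the spaces $H_\gamma$ are pairwise orthogonal.

For an interval $J$ with rational ends, let $g^J_k$ be the indicator of
$\{n\in A_k:\tau_k(n)\in J\}$. By Bessel's inequality there is a countable
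subspace $\Gamma\subset V$ such that every $g^J$ is orthogonal to $H_\gamma$
for $\gamma\notin\Gamma$. Let $G$ be the dual of $\Gamma$, and define
homomorphisms $\pi_k:\Z\to W$ by
\[
\pi_k(n)=\big(n/N_k,\ (\gamma\mapsto e(\gamma_kn)),\ n\big).
\]
By orthogonality and the Stone--Weierstrass theorem, the points $\pi_k(n)$,
$1\leq n\leq N_k$, become equidistributed in $W_1=[0,1]\times G\times\Zh$.

Let $\mu$ be the weak limit of the measures
$N_k^{-1}\sum_{n\in A_k}\delta_{(\pi_k(n),\tau_k(n))}$ on $W_1\times[0,1]$.
Its first marginal has a density $f\leq 1$. Its second marginal is Lebesgue
measure on an interval. Let $\mu_w$, for $w\in S$, be the conditional
probabilities on $[0,1]$, and put $f_J(w)=f(w)\mu_w(J)$. Then
$\langle g^J,\psi\circ\pi\rangle=\int f_J\overline{\psi}$ for every
continuous $\psi$.\smallskip

\textit{Counting progressions.} For a continuous $\psi:W\to[0,1]$ supported
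in $(0,1)\times G\times\Zh$ we claim that
\begin{equation}
\lim_k\max_{\xi\in\R/\Z}\Big|\frac{1}{N_k}\sum_n(g^J_k-\psi\circ\pi_k)(n)
e(-\xi n)\Big|\leq\|f_J-\psi\|_1. \label{fourier}
\end{equation}
Write a maximizing sequence $(\xi_k)$ as $\gamma'+\gamma$, with
$\gamma'\in\Omega_0$ and $\gamma\in V$. Along the ultrafilter
$\gamma'_k=a/m+(b+o(1))/N_k$ with $a,m,b$ fixed. So $e(\xi_kn)$ may be
replaced by the element $e(an/m+bn/N_k+\gamma_kn)$ of $H_\gamma$. If
$\gamma\notin\Gamma$ this element is orthogonal to $g^J$ and to
$\psi\circ\pi$. If $\gamma\in\Gamma$ it is of the form $\chi\circ\pi$, with
$\chi$ continuous of modulus one. In both cases (\ref{fourier}) follows.

For functions $u_i$ bounded by $1$ and supported in $[1,N]$, Parseval's
identity gives
\[
\Big|\sum_{n,d}u_1(n-d)u_2(n)u_3(n+d)\Big|
=\Big|\int_0^1\widehat u_1(\xi)\widehat u_2(-2\xi)\widehat u_3(\xi)\,d\xi\Big|
\leq N\min_i\|\widehat u_i\|_\infty .
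\]
When $u_i=\psi_i\circ\pi_k$, the limit of this sum divided by $N_k^2$ is
computed by equidistribution. Approximating each $f_{J_i}$ in $L^1$ and using
(\ref{fourier}), we obtain
\begin{multline*}
\lim_k\frac{1}{N_k^2}\sum_{n,d}g_k^{J_1}(n-d)g_k^{J_2}(n)g_k^{J_3}(n+d)\\
=\iint f_{J_1}(y-h)f_{J_2}(y)f_{J_3}(y+h)\,dy\,dh.
\end{multline*}
The left side vanishes when $J_1<J_2<J_3$. Therefore:\smallskip

$(\ast)$ for almost every progression in $S$, there are no $s_1<s_2<s_3$ in
the respective supports of $\mu_{y-h}$, $\mu_y$, $\mu_{y+h}$.\smallskip

\textit{The function $\tau$.} Let $\tau(w)$ and $\tau^+(w)$ be the least and
the greatest point of the support of $\mu_w$. Suppose that some set
$E=\{\tau<s<\tau^+\}$ has positive measure. For almost every progression in
$E$, $(\ast)$ gives $\tau(y-h)\geq\tau(y)$ and $\tau^+(y+h)\leq\tau^+(y)$. We
apply Lemma 1 to $-\tau$, and then to $\tau^+$ on the set so obtained. This
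gives a set $E'$ of positive measure on which $\tau=s_0$ and $\tau^+=s_1$ are
constant. By $(\ast)$ again, $\mu_y$ is carried by $\{s_0,s_1\}$ for almost
every progression in $E'$. Then the second marginal of $\mu$ has an atom,
which is false.

So $\mu_w$ is the Dirac mass at $\tau(w)$ for a.e. $w\in S$. Now (a) follows
from weak convergence, (b) from the form of the second marginal, and (c) from
$(\ast)$.$\diamond$\bigskip

\textbf{3. Main results}\medskip

For a real function $\tau$ on a subset $S$ of a group, we call a pair $(y,h)$
\textit{balanced} if one of the points $y-h,y,y+h$ is outside $S$, or if
\[
\sgn\big(\tau(y-h)-\tau(y)\big)=\sgn\big(\tau(y+h)-\tau(y)\big),
\]
where $\sgn\,0=0$. In particular, a tie between $y$ and $y+h$ then implies a
tie between $y$ and $y-h$. Property (c) improves to a statement valid for
every $h$, which will allow us to work on cosets of negligible
subgroups.\medskip

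\textbf{Lemma 2.} \textit{For every $h\in W$, the pair $(y,h)$ is balanced
for a.e. $y\in W$.}\medskip

\textbf{Proof.} Suppose not. Replacing if necessary $h$ by $-h$ and $\tau$ by
$-\tau$, we find $s$ such that
\[
E=\{y:\ y-h,\,y,\,y+h\in S,\ \ \tau(y-h)<s<\tau(y)\leq\tau(y+h)\}
\]
has positive measure. If $y-u,y,y+u\in E$ then $\tau(y-u-h)<\tau(y)$. For
almost all such $(y,u)$, property (c) applied to $(y,u+h)$ yields
\[
\tau(y+u)\leq\tau(y+u+h)\leq\tau(y).
\]
By Lemma 1 this contradicts (b).$\diamond$\medskip

In the following lemma reflections about neighbouring centres are composed,
in the manner of [3]. For orders on progressions of integers, identity
(\ref{two}) is classical ([4]; Lemma 2.5 of [8]).\medskip

\textbf{Lemma 3.} \textit{Let $\tau$ be a real function on a set
$L\subset\R$, such that almost every pair $(y,h)\in\R^2$ is balanced. Then,
outside a negligible set, $\tau$ takes only countably many values.}\medskip

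\textbf{Proof.} Otherwise there is $E\subset L$, with $0<|E|<\infty$, in
which all level sets are negligible. Put
$\sigma(x,y)=\sgn(\tau(y)-\tau(x))$ on $E\times E$, and $\sigma=0$ elsewhere.
For $\epsilon>0$ let $\nu=dx\,dh/2\epsilon$ on
$\R\times[-\epsilon,\epsilon]$, and
\[
g_\pm(x)=\frac1\epsilon\int_0^\epsilon\sigma(x,x\pm h)\,dh,\qquad
g=\frac{g_++g_-}{2}.
\]
These functions are bounded in modulus by $1_E$. We first show that they tend
to $0$ in $L^1$ as $\epsilon\to0$.

For almost all $(x,h)$ such that $x,x+h,x+2h,x+3h\in E$, the reflections
about $x+h$ and $x+2h$ give
\begin{equation}
\sigma(x,x+h)=\sigma(x+2h,x+h)=\sigma(x+2h,x+3h). \label{two}
\end{equation}
Fix $j\geq1$. Outside a set of $\nu$-measure $o(1)$, the points $x+ih$,
$0\leq i\leq 2j+1$, are all in $E$ or all outside $E$, and then
$\sigma(x+2jh,x+(2j+1)h)=\sigma(x,x+h)$. The change of variable
$x\mapsto x+2jh$ therefore gives
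\begin{equation}
\|g\|_2^2=\int\sigma(x,x+h)g(x)\,d\nu
=\int\sigma(x,x+h)g(x+2jh)\,d\nu+o(1). \label{shift}
\end{equation}
For every interval $I$ we have $|\int_Ig|\leq\epsilon/2$, because the pairs
of points of $I$ cancel by antisymmetry of $\sigma$. Hence, for $i\neq j$,
\[
\Big|\int g(x+2ih)g(x+2jh)\,d\nu\Big|\leq\frac{|E|}{8|i-j|}.
\]
Averaging (\ref{shift}) over $1\leq j\leq K$ and using the Cauchy--Schwarz
inequality, we get
\[
\limsup_{\epsilon\to0}\|g\|_2^2\leq|E|\sqrt{(2+\log K)/K}
\]
for every $K$. So $\|g\|_1\to0$. Also $\|g_+-g_-\|_1\to0$, since
$\sigma(x,x+h)=\sigma(x,x-h)$ outside a set of $\nu$-measure $o(1)$. Thus
$\|g_\pm\|_1\to0$.

Now cut $\R$ into intervals of length $2\epsilon$. For small $\epsilon$, by
Lebesgue's density theorem, at least $|E|/4\epsilon$ of them satisfy
$|E\cap I|\geq1.9\,\epsilon$. For such an $I$ choose $s$ so that
$E\cap I\cap\{\tau\leq s\}$ has measure $0.1\,\epsilon$, and let $x$ belong
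to this set. One of the intervals $[x-\epsilon,x]$, $[x,x+\epsilon]$ lies in
$I$, and on it $\sigma(x,\cdot)=1$ outside a set of measure at most
$0.2\,\epsilon$. So $\max(g_+(x),g_-(x))\geq0.6$. It follows that
$\|g_+\|_1+\|g_-\|_1\geq0.015\,|E|$, a contradiction.$\diamond$\medskip

Ties are turned into density bounds by the next lemma. One should think of
$F$ as the density of a set, and of the $F_i$ as the densities of its classes
of tied points. Here again two centres are used, on two adjacent windows, and
the resulting inequalities are added.\medskip

\textbf{Lemma 4.} \textit{Let $F$ and at most countably many $F_i$ be
functions from $\R$ to $[0,1]$, with $\sum_iF_i\leq F$. Put}
\[
U_i=\Big\{x\in\R:\int\big(F_i(y)+F_i(2y-x)-1\big)^+dy>0\Big\}.
\]
\textit{Assume that:}

(H1) \textit{$F=F_i$ a.e. on $U_i$, for each $i$;}

(H2) \textit{for a.e. $t$ with $F(t)>1/2$, there is $i$ with $F(t)=F_i(t)$;}

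(H3) \textit{no $U_i$ contains a half-line.}

\noindent\textit{Then there are disjoint bounded open intervals, called
cells, outside which $F\leq1/2$ a.e., and on each of which $F$ has mean at
most $1/2$. Moreover, to each cell $(l,r)$ is attached a point $p\leq l$ such
that $(p,r)$ lies in some $U_i$, $F=0$ a.e. on $(l,2l-p)$, and}
\begin{equation}
\int_l^{(p+T)/2}F+\frac12\int_l^TF\leq\frac{p+T}{2}-l
\qquad\textit{for }2l-p\leq T\leq r. \label{left}
\end{equation}
\textit{Consequently}
\begin{equation}
\int_l^TF\leq\frac23(T-l)\qquad\textit{for }l\leq T\leq r. \label{twothirds}
\end{equation}

\textbf{Proof.} The sets $U_i$ are open, by continuity of translation.
Consider all the components $(p,q)$ of these sets for which $\int_p^qF>0$.
For each of them let $[a,b]\subset[p,q]$ be the smallest closed interval
outside which $F1_{(p,q)}$ vanishes a.e. Its cell is defined by
\[
l=(p+a)/2,\qquad r=(b+q)/2.
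\]

If two of these components meet, they come from indices $i\neq j$. On their
intersection $F=F_i=F_j$ and $F_i+F_j\leq F$, so $F=0$ a.e. there. Neither
contains the other, and we may assume $p<p'<q<q'$. Then $b\leq p'$ and
$q\leq a'$, whence $r\leq l'$. So the cells are disjoint. A density point of
$\{F_i>1/2\}$ belongs to $U_i$. By (H2), almost every point of $\{F>1/2\}$
thus lies in one of the intervals $(a,b)$, hence in a cell.

Let $(p,q)$ be one of our components of $U_i$, and $m=(p+q)/2$. As $p$ and
$q$ are not in $U_i$, (H1) gives
\begin{align*}
F(y)+F(2y-p)&\leq1\quad\text{for a.e. }y\in(l,m),\\
F(y)+F(2y-q)&\leq1\quad\text{for a.e. }y\in(m,r).
\end{align*}
Integrating and adding, we get
\[
\int_l^rF+\frac12\int_a^qF+\frac12\int_p^bF\leq r-l.
\]
The three integrals are equal, so the mean of $F$ on the cell is at most
$1/2$. Integrating the first inequality over $(l,(p+T)/2)$ only, we obtain
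(\ref{left}), because $a=2l-p$. Adding to (\ref{left}) the trivial bound for
the integral of $F$ over $((p+T)/2,T)$ gives (\ref{twothirds}) for $T\geq a$.
For $T<a$ the integral in (\ref{twothirds}) is zero.$\diamond$\medskip

We return to the function $\tau$ of Proposition 1, and apply these lemmas
first in the direction of $G$. Put
$S_{t,\rho}=\{\theta\in G:(t,\theta,\rho)\in S\}$.\medskip

\textbf{Lemma 5.} \textit{For a.e. $(t,\rho)$, either $|S_{t,\rho}|\leq1/2$
or $\tau(t,\cdot,\rho)$ is a.e. constant on $S_{t,\rho}$.}\medskip

\textbf{Proof.} The dual of $G$ embeds in $\R$, so there is a continuous
homomorphism $\varphi:\R\to G$ with dense image. The corresponding flow on
$G$ is ergodic. For $(t,\theta,\rho)\in W$ consider the function
\[
x\mapsto\tau(t,\theta+\varphi(x),\rho)\quad\text{on}\quad
L=\{x\in\R:\theta+\varphi(x)\in S_{t,\rho}\}.
\]
By Lemma 2 and Fubini's theorem it satisfies the hypothesis of Lemma 3 for
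a.e. $(t,\theta,\rho)$. Fix $(t,\rho)$ such that this holds for a.e.
$\theta$, and suppose that for some $s$ both $\{\tau\leq s\}$ and
$\{\tau>s\}$ have positive measure in $S_{t,\rho}$. By the ergodic theorem we
can also choose $\theta$ so that, on both half-lines, $L$ has density
$|S_{t,\rho}|$ and the two corresponding parts of $L$ have positive density.

By Lemma 3, $L$ is up to a negligible set a countable union of level sets
$C_i$. Take $F=1_L$ and $F_i=1_{C_i}$; then (H2) holds. Since almost every
pair is balanced, a.e. $x\in L\cap U_i$ belongs to $C_i$, which is (H1). In
particular $U_i$ is almost disjoint from one of the two parts of $L$, which
gives (H3). The points lying in no cell form a set unbounded above, and
between two of them $F$ has mean at most $1/2$. Hence
$|S_{t,\rho}|\leq1/2$.$\diamond$\medskip

So far we have not used that each element of $A$ has finitely many
predecessors. For an interval $J$, possibly reduced to a point, put
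\[
F^J(t,\rho)=\int_G\big(f\,1_J(\tau)\big)(t,\theta,\rho)\,d\theta .
\]

\textbf{Lemma 6.} \textit{For a.e. $\rho\in\Zh$ and every $c\in[0,1]$,}
\[
F^{\{c\}}(t,\rho)+F^{\{c\}}(2t,\rho)\leq1\quad\textit{for a.e. }t.
\]

\textbf{Proof.} Let $K$ be the closure of $A$ in $\Zh$. By (a), $f$ vanishes
a.e. where $\rho\notin K$. We claim that for $x\in K$ and $s\in[0,1]$,
\begin{equation}
F^{[0,s]}(t,\rho)+F^{(s,1]}(2t,2\rho-x)\leq1\quad\text{for a.e. }(t,\rho).
\label{origin}
\end{equation}
First let $x\in A$. If $n$ and $2n-x$ belong to $A_k$ and
$\tau_k(n)\leq s<\tau_k(2n-x)$, then $n\preceq x$. The number of such $n$ is
thus bounded independently of $k$. Now count the integers $n$ of a class $d$
modulo $m$ for which $n/N_k$ lies in a bounded interval $I$. By (a),
\[
\int_{I\times(d+m\Zh)}F^{[0,s]}+\int_{2I\times(2d-x+2m\Zh)}F^{(s,1]}
\leq\frac{|I|}{m}.
\]
The map $(t,\rho)\mapsto(2t,2\rho-x)$ is a measure preserving bijection from
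the first domain onto the second, since it doubles the measure on $\R$ and
halves it on $\Zh$. This proves (\ref{origin}) for $x\in A$. It extends to
$x\in K$ by continuity of translation in $L^1$.

Writing $x=\rho-u$, we deduce that for almost all $(\rho,u)$ with
$\rho-u\in K$, and for all rational $s$,
\begin{equation}
F^{[0,s]}(t,\rho)+F^{(s,1]}(2t,\rho+u)\leq1\quad\text{for a.e. }t.
\label{origin2}
\end{equation}

Every $c$ such that $\int F^{\{c\}}(t,\rho)\,dt>0$ is one of the quantiles
\[
c_j(\rho)=\inf\Big\{s:\int F^{[0,s]}(t,\rho)\,dt\geq j\Big\},\qquad
j\in\Q,\ j>0,
\]
and these are measurable in $\rho$. Suppose that the lemma is false. Then it
fails with $c=c_j(\rho)$, for one $j$, on a subset of $K$ of positive
measure. Put $\Phi_\rho=F^{\{c_j(\rho)\}}(\cdot,\rho)$. The quantity
\[
Q(\Phi,\Phi')=\int\big(\Phi(t)+\Phi'(2t)-1\big)^+dt
\]
is continuous on the separable space $L^1(\R)\times L^1(\R)$. So there is
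$E\subset K$ of positive measure such that $Q(\Phi_\rho,\Phi_{\rho'})>0$ for
all $\rho,\rho'\in E$. By (\ref{origin2}), $c_j(\rho+u)\leq c_j(\rho)$ for
almost every progression in $E$. By Lemma 1, $c_j$ is constant on a subset of
$E$ of positive measure. This contradicts (b).$\diamond$\medskip

\textbf{Theorem 1.} \textit{Every permutable subset of $\N$ or of $\Z$ has
upper density at most $2/3$. Hence $\alpha_{\N}=\alpha_{\Z}=2/3$.}\medskip

\textbf{Proof.} We fix $\rho$ and regard $S$ and $\tau$ as a set and a
function in $\R\times G$. For a.e. $\rho$ the conclusions of Lemmas 5 and 6
hold. By Lemma 2 and Fubini's theorem we may also assume that almost every
pair is balanced in $\R\times G$, and that the same is true on almost every
line $\R\times\{\theta\}$. Let $C_i=\{\tau=s_i\}$ be the level sets having
positive measure in $\R\times G$. We check the hypotheses of Lemma 4 for
\[
F=F^{[0,1]}(\cdot,\rho),\qquad F_i=F^{\{s_i\}}(\cdot,\rho).
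\]

Let $x\in U_i$ and $\theta_0\in G$. As $f\leq1$, for a set of $y$ of positive
measure the sections of $C_i$ above $y$ and above $2y-x$ have measures of sum
greater than $1$. The map $\theta\mapsto2\theta-\theta_0$ preserves the
measure of $G$. So there is a set of $(y,\theta)$ of positive measure for
which both $(y,\theta)$ and $(2y-x,2\theta-\theta_0)$ belong to $C_i$. Since
almost every pair is balanced, a.e. point $(x,\theta_0)$ of $S$ with
$x\in U_i$ belongs to $C_i$. This is (H1).

By Lemma 5, for a.e. $t$ with $F(t)>1/2$, the function $\tau(t,\cdot)$ is
a.e. equal to a constant $\tau_0(t)$. If this value is taken by $\tau_0$ on a
set of positive measure, it is one of the $s_i$, and $F(t)=F_i(t)$. Let $R$
be the set of the remaining $t$. If $|R|>0$, Fubini's theorem gives a line
$\R\times\{\theta\}$ to which Lemma 3 applies, and on which $\tau=\tau_0$
over a subset of $R$ of positive measure. This is impossible, as the level
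sets of $\tau_0$ in $R$ are negligible. So (H2) holds. Finally
$U_i\subset[-1,2]$, which gives (H3).

By Lemma 6, the point $0$ belongs to no $U_i$, hence to no cell. The interval
$[0,1]$ is thus made of whole cells, of a set on which $F\leq1/2$ a.e., and
of at most one initial part of a cell. By (\ref{twothirds}),
$\int_0^1F\leq2/3$. Integrating in $\rho$ and using (a), we get
\[
\lim_k\frac{\card A_k}{N_k}\leq\frac23 .
\]
It remains to choose $(N_k)$ so that it realizes the upper density of $A$.

If $A\subset\Z$ is permutable, so are $A\cap\N$ and $(-A)\cap\N$, and the
bound for $\Z$ follows. The inequalities $\alpha_{\N}\geq2/3$ and
$\alpha_{\Z}\geq2/3$ are Theorem 1.1 of [7].$\diamond$\bigskip

\textbf{4. Complementary results}\medskip

For fixed $\rho$, the mean of $F$ on $[0,T]$ can exceed $1/2$ only when $T$
is inside a cell. This suggests the value $1/2$ for the lower density.
However the cells may depend on $\rho$, and we obtain the sharp bound only
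under a regularity assumption.\medskip

\textbf{Theorem 2.} 1) \textit{If a permutable set $A\subset\N$ meets every
residue class in a set having a density, then its density is at most $1/2$.}

2) \textit{Every permutable subset of $\N$ or of $\Z$ has lower density at
most $0.565$.}\medskip

\textbf{Proof.} Take $\rho$, $F$ and the cells as in the proof of Theorem 1,
and put $D(T)=\int_0^T(F-1/2)$ for $T\geq0$. Then $D\leq0$ outside the cells.
For a cell $(l,r)\subset(0,\infty)$ we have $p\geq0$, since $0$ belongs to no
$U_i$. As $D(l)\leq0$, (\ref{left}) gives
\begin{equation}
D(y)+\tfrac12D(2y-p)\leq0\qquad\text{for }l<y<(p+r)/2. \label{pay}
\end{equation}

1) By (a), for a.e. $\rho$ the function $F$ is a.e. constant on $(0,1)$. If
this constant exceeded $1/2$, then $D$ would be positive on $(0,1)$. This
interval would lie in a cell with $l=p=0$, contrary to (\ref{pay}). We
conclude by integrating in $\rho$.

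2) We bound $\int_\epsilon^1D(y)y^{-2}dy$ for small $\epsilon$. If $y$ is in
the range of (\ref{pay}), the point $z=2y-p$ lies in the same cell,
$y\leq z\leq2y$, and
\[
D^+(y)\frac{dy}{y^2}\leq D^-(z)\frac{dz}{z^2}.
\]
The map $y\mapsto z$ is injective. So the positive contributions of these $y$
in $[\epsilon,1/2]$ are cancelled by negative contributions in
$[\epsilon,1]$.

Let $y$ be a point of the cell, outside this range, with $D(y)>0$. Since
$F=0$ on $(l,2l-p)$ we have $y-l>2(l-p)$. Together with $y\geq(p+r)/2$ this
gives $y=l+x(r-l)$ with $x\geq2/5$. By (\ref{twothirds}), and since
$D(r)\leq0$,
\[
D(y)\leq(r-l)\kappa(x),\qquad\kappa(x)=\min\Big(\frac x6,\frac{1-x}2\Big).
\]
Also $x(r-l)/y=1-l/y\leq1-l/r$. The contribution of these points is therefore
at most $(1-l/r)^2$ times
\[
\int_{2/5}^1\frac{\kappa(x)}{x^2}\,dx
=\frac16\log\frac{15}8+\frac16-\frac12\log\frac43<0.13 .
\]
The inequality $2v^2\leq-\log(1-v)$ on $[0,1)$, checked by differentiation,
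gives $(1-l/r)^2\leq\frac12\log(r/l)$. We use it for the cells contained in
$[\epsilon,1]$. At most two other cells meet this interval, and on $[1/2,1]$
we use $D(y)\leq y/2$. Altogether
\[
\int_\epsilon^1\frac{D(y)}{y^2}\,dy\leq0.065\log\frac1\epsilon+1 .
\]
Integration in $\rho$ turns this into
\[
\int_\epsilon^1\Big(\lim_k\frac{\card(A\cap[1,yN_k])}{yN_k}\Big)\frac{dy}y
\leq0.565\log\frac1\epsilon+1 ,
\]
and we let $\epsilon\to0$. For $A\subset\Z$ we first add the inequalities
obtained for $A\cap\N$ and $(-A)\cap\N$, with the same sequence and the same
ultrafilter.$\diamond$\bigskip

\textbf{5. Two permutable sets covering almost all integers}\medskip

Write each $n\in\Z$ in $2$-adic form, $n=\sum_{j\geq0}\epsilon_j(n)2^j$. Put
$m\triangleleft n$ if $\epsilon_j(m)<\epsilon_j(n)$ at the least $j$ where
the digits differ. This classical order has no monotone three-term
progression ([4], [2]): both $y-h$ and $y+h$ first differ from $y$ at the
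place given by the $2$-adic valuation of $h$. It is not an enumeration, but
after removing a set of density zero it can be imitated by one. We do this by
letting the residue classes pass from one stage to the next at different
scales. Staggered residue classes were used for progressions of length four
in [1] and [7].\medskip

\textbf{Proposition 2.} \textit{There exist a set $Z\subset\Z$ of density
zero and an enumeration of $\Z\setminus Z$ which agrees with $\triangleleft$
on every pair $m,n$ such that $|m|\leq|n|\leq m^2$.}\medskip

\textbf{Proof.} Put $b(n)=\sum_j\epsilon_j(n)2^{-j-1}$, so that
$m\triangleleft n$ implies $b(m)\leq b(n)$. For $|n|\geq100$ let
\[
\lambda(n)=\log\log\log|n|,\qquad\eta(n)=1/\log\log|n|.
\]
Let $Z$ consist of the integers with $|n|<100$ and of those with
$\|b(n)+\lambda(n)\|\leq\eta(n)$. On $2^j$ consecutive integers, $b$ takes
one value in each closed dyadic interval of length $2^{-j}$ of $[0,1]$. If
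these integers are far enough from $0$, then $\eta$ and the oscillation of
$\lambda$ are so small that at most two of them belong to $Z$. Hence $Z$ has
density zero.

The stage $\Sigma(n)=\lfloor b(n)+\lambda(n)\rfloor$ tends to infinity with
$|n|$. We enumerate $\Z\setminus Z$ by increasing stages, using
$\triangleleft$ inside each stage. Let $m,n\notin Z$ with
$|m|\leq|n|\leq m^2$. Then $0\leq\lambda(n)-\lambda(m)<\eta(m)$, and so
\[
\Sigma(m)=\lfloor b(m)+\lambda(n)\rfloor,\qquad
\Sigma(n)=\lfloor b(n)+\lambda(n)\rfloor .
\]
The one of $m,n$ which comes first for $\triangleleft$ cannot have the larger
stage, and it is therefore listed first.$\diamond$\medskip

\textbf{Theorem 3.} \textit{There exist disjoint sets $P_0,P_1\subset\N$,
each of relative density $1/2$ in every residue class, such that
$P_0\cup(-P_1)$ is permutable. In particular $P_0$ and $P_1$ are permutable,
their union has density one, and $\beta_{\N},\beta_{\Z}\geq1/2$.}\medskip

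\textbf{Proof.} For $2^j\leq n<2^{j+1}$ put
$\vartheta(n)=j+\sqrt j\,n/2^j$. For $i=0,1$ let $B_i$ be the set of these
$n$, with $j$ larger than a constant, for which
\[
\lfloor\vartheta(n)\rfloor\equiv i\ (\mathrm{mod}\ 2),\qquad
\|\vartheta(n)\|>j^{-1/4},\qquad 1+\frac1j\leq\frac n{2^j}\leq2-\frac1j .
\]
In the $j$-th dyadic block the parity of $\lfloor\vartheta\rfloor$ alternates
on intervals of length $2^j/\sqrt j$, and the last two conditions remove a
proportion $o(1)$ of the block. So $B_i$ has relative density $1/2$ in every
residue class.

Let $n\in B_i$ and $|x|\leq2\sqrt n$. Then $n+x$ is in the same block as $n$,
and $2n+x$ is in the next one. Moreover
\[
\vartheta(n+x)=\vartheta(n)+O(j^{-1/2}),\qquad
\vartheta(2n+x)=\vartheta(n)+1+O(j^{-1/2}).
\]
If the constant is large enough, it follows that
\begin{equation}
n+x\notin B_{1-i},\qquad 2n+x\notin B_i. \label{avoid}
\end{equation}

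Consider a nonconstant three-term progression in $B=B_0\cup(-B_1)$. Let $m$
and $M$ be the least and the greatest modulus of its terms, and suppose that
$m^2<M$. If the middle term has modulus $m$, the two ends have opposite signs
and their moduli differ by $2m<2\sqrt M$. This contradicts the first part of
(\ref{avoid}). If an end has modulus $m$, the two other terms have the same
sign and have moduli $n$ and $2n\pm m$, with $m<\sqrt{3n}$. This contradicts
the second part.

So $M\leq m^2$ for every progression in $B$. On each progression in
$B\setminus Z$ the enumeration of Proposition 2 thus agrees with
$\triangleleft$, and is not monotone. We take $P_0=B_0\setminus Z$ and
$P_1=B_1\setminus(-Z)$.$\diamond$\medskip

\textbf{Remarks.} Theorem 3 shows that the first assertion of Theorem 2 is
sharp. We expect that $\beta_{\N}=\beta_{\Z}=1/2$, but we have not proved it.

With $\vartheta(n)=j+1/2$, the same construction makes the union of alternate
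dyadic blocks permutable after the removal of a set of density zero. This
gives another proof of the bound $\alpha_{\N}\geq2/3$ of [7]. By Kasel's
theorem [10] some removal is necessary.

LeSaulnier and Vijay [11] proposed to answer the two-set question negatively
by proving $\alpha_{\N}+\beta_{\N}<1$. This sum is in fact at least $7/6$.
Whether the exceptional set of density zero in Theorem 3 can be dispensed
with remains open.\bigskip

\textbf{References}\medskip

[1] S. Adenwalla, \textit{Avoiding monotone arithmetic progressions in
permutations of integers}, Discrete Math. 347 (2024), 114183.\medskip

[2] H. Ardal, T. Brown, V. Jungi\'c, \textit{Chaotic orderings of the
rationals and reals}, Amer. Math. Monthly 118 (2011), 921-925.\medskip

[3] C. Cuny, Y. Derriennic, \textit{On the convergence of bilateral ergodic
averages}, arXiv preprint (2020).\medskip

[4] J. A. Davis, R. C. Entringer, R. L. Graham, G. J. Simmons, \textit{On
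permutations containing no long arithmetic progressions}, Acta Arith. 34
(1977), 81-90.\medskip

[5] P. Erd\H{o}s, R. L. Graham, Old and new problems and results in
combinatorial number theory, Monographies de L'Enseignement Math\'ematique 28
(1980).\medskip

[6] H. Furstenberg, \textit{Ergodic behavior of diagonal measures and a
theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31
(1977), 204-256.\medskip

[7] J. Geneson, \textit{Density bounds for permutations avoiding monotone
arithmetic progressions}, arXiv:2608.12604 (2026).\medskip

[8] M. Hirose, S. Saito, \textit{Characterization of order structures
avoiding three-term arithmetic progressions}, arXiv:2404.13510
(2024).\medskip

[9] B. S. Ho, \textit{A 4AP-free permutation of the positive integers},
arXiv:2609.12780 (2026).\medskip

[10] W. Kasel, \textit{Structural rigidity in the Erd\H{o}s--Graham two-set
permutation problem}, arXiv:2609.02939 (2026).\medskip

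[11] T. D. LeSaulnier, S. Vijay, \textit{On permutations avoiding arithmetic
progressions}, Discrete Math. 311 (2011), 205-207.\medskip

[12] B. Szegedy, \textit{Limits of functions on groups}, Trans. Amer. Math.
Soc. 370 (2018), 8135-8153.

\end{document}
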